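\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\mz}{\mathbf{0}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dia}{\operatorname{Diam}}

\title{Strict monotonicity and continuity of the distance exponent for
$\frac{1}{|x-y|^{2d}}$ long-range percolation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\parbox{13cm}{\textbf{Abstract.}
In long-range percolation on $\Z^d$ with connection probabilities asymptotic to
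$\beta\|u-v\|_2^{-2d}$ and with all nearest-neighbor edges open, graph distances
grow like a power $\theta(\beta)$ of the Euclidean distance. B\"aumler showed that
$\theta$ is strictly decreasing and continuous, and that
$\theta(\beta)=1-\beta+o(\beta)$ for $d=1$. We give a short proof of these results.
It starts from the theorem that defines $\theta$ and otherwise uses only the Harris
and BK inequalities. The two main steps are a first moment bound on the number of
blocks that a path can visit, and the observation that opening edges inside a block
can only attract the geodesic to that block.}
\end{center}

\tableofcontents

\section{Introduction}

We consider the following random graph on $\Z^d$, $d\geq1$. Write $|x|$ for the
$\infty$-norm of $x$, and set
\[
J(u,v)=\int_{u+[0,1)^d}\int_{v+[0,1)^d}\frac{\md x\,\md y}{\|x-y\|_2^{2d}} .
\]
Under the measure $\p_\beta$, $\beta\geq 0$, every edge $\{u,v\}$ with $|u-v|=1$ is
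open, and every other edge is open with probability $1-e^{-\beta J(u,v)}$,
independently of the rest. The chemical distance $D(u,v)$ is the smallest number of
edges in an open path from $u$ to $v$. For $A\subset\Z^d$, the distance $D_A$ and the
diameter $\dia(A)$ are computed using only the edges with both endpoints in $A$.

The decay exponent $2d$ separates two regimes. For exponents in $(d,2d)$ distances
are polylogarithmic \cite{Biskup}, and for exponents above $2d$ they are linear
\cite{Berger}. At $2d$ they grow like a power that depends on $\beta$. This was shown
by Ding and Sly \cite{DS} for $d=1$ and by B\"aumler for all $d$, following
\cite{BB,CGS}. The precise statement \cite[Theorem 1.1]{Bdist} is that for every
$\beta>0$ there is a \emph{distance exponent} $\theta=\theta(\beta)\in(0,1)$ with
\[
\|x\|_2^\theta\approx_P D(\mz,x)\approx_P\E_\beta[D(\mz,x)],\qquad
n^\theta\approx_P\dia(\{0,\dots,n\}^d)\approx_P\E_\beta[\dia(\{0,\dots,n\}^d)].
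\]
Here $U\approx_P V$ means that for each $\delta>0$ there are constants
$0<c<C<\infty$ such that $cV\leq U\leq CV$ has probability greater than $1-\delta$,
uniformly in $x$, respectively $n$. In particular, for all $x\in\Z^d$ and $n\geq1$,
\begin{equation}\label{eq:mean}
c|x|^\theta\leq\E_\beta[D(\mz,x)]\leq C|x|^\theta,\qquad
\E_\beta[\dia(\{0,\dots,n-1\}^d)]\leq Cn^\theta,
\end{equation}
and for every $\delta>0$ there is $c_\delta>0$ with
\begin{equation}\label{eq:tight}
\p_\beta\big(D(\mz,x)<c_\delta|x|^\theta\big)\leq\delta\qquad\text{for all }x\in\Z^d .
\end{equation}
The constants depend on $\beta$, and no uniformity in $\beta$ is assumed. For
$\beta=0$ we have $D(\mz,x)=|x|$, so \eqref{eq:mean} and \eqref{eq:tight} hold with
$\theta(0)=1$. This defining theorem is the only result on long-range percolation that
we take from the literature.

\subsection{Main results}

We give a short proof of the three theorems of B\"aumler \cite{Bbeh} on the dependence
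of $\theta$ on $\beta$.

\begin{theorem}\label{thm:strict}
In every dimension, $\theta(\beta_1)>\theta(\beta_2)$ whenever $0\leq\beta_1<\beta_2$.
\end{theorem}

\begin{theorem}\label{thm:cont}
In every dimension, the function $\beta\mapsto\theta(\beta)$ is continuous on
$[0,\infty)$.
\end{theorem}

\begin{theorem}\label{thm:small}
For $d=1$ one has $\theta(\beta)=1-\beta+o(\beta)$ as $\beta\searrow0$. That is,
$\theta$ has right derivative $-1$ at $0$.
\end{theorem}

The first two theorems rest on one estimate, Proposition \ref{prop:count}: an open
self-avoiding path with $L$ edges visits at most of order $L/\ell^\theta$ blocks of
side length $\ell$. For fixed $\ell$ the estimate survives a small increase of
$\beta$, and this gives continuity. For strict monotonicity we add extra edges one
scale at a time. The estimate, together with the Harris inequality, shows that if
$\theta$ were constant on an interval, then each scale would reduce the expected
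distance by a fixed factor.

\subsection{Self-similarity and notation}

An \emph{$n$-block} is a set $V_u^n=nu+\{0,\dots,n-1\}^d$ with $u\in\Z^d$. Contract
each $n$-block to a vertex, and join two such vertices if some open edge joins their
blocks. As the integral defining $J$ is additive and invariant under dilations, the
\emph{contracted graph} again has law $\p_\beta$. It is determined by the edges between
distinct blocks, so it is independent of the edges inside the blocks.

The union of independent samples of $\p_\alpha$ and $\p_\beta$ has law
$\p_{\alpha+\beta}$. Hence $\theta$ is non-increasing. Since
$J(\mz,y)\leq(|y|-1)^{-2d}$, there is $\kappa=\kappa(d)$ such that
\begin{equation}\label{eq:long}
\sum_{|y|>m}\p_\beta(\{\mz,y\}\text{ is open})\leq\kappa\beta m^{-d}
\qquad\text{for all integers }m\geq1 .
\end{equation}

The length of an edge $e=\{u,v\}$ is $|e|=|u-v|$. For a path $P$, we write $L(P)$ for
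its number of edges and $\cB_\ell(P)$ for the set of $\ell$-blocks that it visits. An
integer is \emph{dyadic} if it belongs to $\{1,2,4,\dots\}$, and $e_1$ is the first
unit vector. The constants $c,C\in(0,\infty)$ may change from line to line.

We use two classical inequalities for product measures on finitely many edges. The
\emph{Harris inequality} \cite{Harris} states that $\E[fg]\leq\E[f]\,\E[g]$ if $f$ is
increasing and $g$ is decreasing. The \emph{BK inequality} \cite{BK} states that
increasing events $A_1,\dots,A_k$ are witnessed by pairwise disjoint sets of open edges
with probability at most $\prod_i\p(A_i)$.

\subsection{Related work}

The proofs of Theorems \ref{thm:strict} and \ref{thm:cont} in \cite{Bbeh} define good
blocks in the contracted graph and show, by union bounds over paths and connected sets,
that every long path meets many of them. They draw on several further results of
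\cite{Bdist}: spacing estimates for the endpoints of long edges, distances across
annuli, supermultiplicativity, and exponential moments of the diameter. None of these
is assumed here. Good blocks are also used to study volume growth in \cite{Bvol}. For
the scaling limit of the metric and the dimension of its geodesics see
\cite{DFH1,DFH2}.

Several ideas below come from earlier work. Shortening a geodesic by an edge between
small boxes around its entry and exit points is the idea behind the proof of Theorem
\ref{thm:strict} in \cite{Bbeh}. Strict inequalities by local modification go back to
van den Berg and Kesten \cite{BKstrict}. Changing $\beta$ one scale at a time appears
in \cite{Bbeh}, where it serves to prove continuity. Lemma \ref{lem:harris} is a block
version of a familiar fact from first-passage percolation, namely that lowering the
weight of an edge keeps it on the geodesic; see \cite{DHJLS} for a study of the weights
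along geodesics. The use of a finite-size condition that is open in $\beta$ is in the
spirit of \cite{DCT}. Lemma \ref{lem:inf} is \cite[Lemma 2.3]{Bdist}, and Lemma
\ref{lem:moments} is a weak form of \cite[Theorem 6.1]{Bdist}; we prove both. The
arguments in \cite{Bbeh} for Theorem \ref{thm:small} and for left-continuity are
already short, and we follow them. What is new is the proof of Proposition
\ref{prop:count} and the derivation from it of Theorem \ref{thm:strict} and of
right-continuity.

\section{Technical preliminaries}

\subsection{Submultiplicativity}

Let $\Lambda(n,\beta)=1+\max_{x,y\in V_\mz^n}\E_\beta[D_{V_\mz^n}(x,y)]$.

\begin{lemma}\label{lem:inf}
For all $\beta\geq0$,
\[
\theta(\beta)=\lim_{n\to\infty}\frac{\log\Lambda(n,\beta)}{\log n}
=\inf_{n\geq2}\frac{\log\Lambda(n,\beta)}{\log n}.
\]
\end{lemma}

\begin{proof}
The first equality follows from \eqref{eq:mean}. Let $x,y\in V_\mz^{mn}$ and contract
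the $n$-blocks of $V_\mz^{mn}$. Looking only at edges between distinct blocks, choose a
geodesic of the contracted graph from the block of $x$ to the block of $y$, and an open
edge between any two consecutive blocks on it. Complete these edges to a path from $x$
to $y$ using a shortest path inside each block. The expected number of blocks is at
most $\Lambda(m,\beta)$. Given the choices, each block contributes at most
$\Lambda(n,\beta)$ vertices in expectation. Thus
$\Lambda(mn,\beta)\leq\Lambda(m,\beta)\Lambda(n,\beta)$. In particular
$\Lambda(n^k,\beta)\leq\Lambda(n,\beta)^k$, which gives the second equality.
\end{proof}

\subsection{The number of blocks visited by a path}

\begin{proposition}\label{prop:count}
Let $\beta\geq0$, and let $s\in(0,1)$ satisfy $s\leq\theta(\beta)$. There is a constant
$C=C(d,\beta,s)$ with the following property. For every dyadic $\ell$ there are
$\beta_\ell>\beta$ and a function $Z\geq0$ of the configuration such that
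$\E_\alpha[Z]\leq C$ for all $\alpha\in[\beta,\beta_\ell]$, and
\[
\#\cB_\ell(P)\leq C\ell^{-s}L(P)+Z
\]
for every open self-avoiding path $P$ that starts at $\mz$.
\end{proposition}

The idea is that a path typically needs about $m^s$ steps to get from one edge longer
than $m$ to the next. Since $s<1$, summing this bound over the scales $m<\ell$ also
controls the displacement due to short edges.

\begin{proof}
For dyadic $m$, define
\[
N_m(P)=\#\{e\in P:|e|>m\},\qquad W_m(P)=\sum_{e\in P}\min\Big\{\frac{|e|}{m},1\Big\}.
\]
Cut the vertex sequence of $P$ greedily into maximal runs in which the edge lengths sum
to less than $\ell$. Each run meets at most $2^d$ of the $\ell$-blocks. Each run but the
last, together with the edge that follows it, contributes at least $1$ to $W_\ell(P)$.
Therefore
\begin{equation}\label{eq:blocksW}
\#\cB_\ell(P)\leq2^d\big(W_\ell(P)+1\big),
\end{equation}
and it suffices to bound $W_\ell(P)$. Fix $\eta>0$ with $\rho:=(1+\eta)/2<2^{-s}$.

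\medskip\noindent\textbf{Part (A): a finite-size condition.}
Let $D_m$ be the distance that uses only open edges of length at most $m$, so that
$D(\mz,x)\leq D_m(\mz,x)\leq|x|$. For a constant $A$ to be chosen, put
$\lambda_m=Am^{-s}$ and
\[
\varphi_m(\alpha)=m^{-d}\sum_{x\in\Z^d}e^{-\eta|x|/m}\,
\E_\alpha\big[e^{-\lambda_mD_m(\mz,x)}\big].
\]
Let $\delta>0$. Bounding the terms with $|x|<\delta m$ by $1$, and using
\eqref{eq:tight} for the others, we get
\[
\varphi_m(\beta)\leq\Big(2\delta+\frac1m\Big)^d
+\big(\delta+e^{-Ac_\delta\delta^s}\big)\,
\sup_{n\geq1}\,n^{-d}\sum_{x\in\Z^d}e^{-\eta|x|/n}.
\]
The supremum is finite. Taking first $\delta$ small, and then $A$ and a dyadic $m_0$
large, we obtain $\kappa(\beta+1)\varphi_m(\beta)<1/6$ for all $m\geq m_0$. The numbers
$A$ and $m_0$ do not depend on $\ell$.

Each $D_m(\mz,x)$ depends on finitely many edges, so $\varphi_m$ is continuous by
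dominated convergence. Hence there is $\beta_\ell\in(\beta,\beta+1]$ such that
\begin{equation}\label{eq:criterion}
\kappa\alpha\,\varphi_m(\alpha)\leq\frac16\qquad
\text{for all }\alpha\in[\beta,\beta_\ell]\text{ and all dyadic }m\in[m_0,\ell].
\end{equation}

\medskip\noindent\textbf{Part (B): long edges are rare.}
Fix $\alpha$ and $m$ as in \eqref{eq:criterion}. Call an edge \emph{long} if $|e|>m$ and
\emph{short} otherwise. Define
\[
Z_m=\sup_P\big(N_m(P)-\lambda_mL(P)-\eta W_m(P)\big),
\]
where $P$ ranges over the open self-avoiding paths starting at $\mz$. The path without
edges shows that $Z_m\geq0$. We claim that $\E_\alpha[Z_m]\leq1$.

Let $(u_1,v_1),\dots,(u_k,v_k)$ be the long edges of $P$, oriented and ordered as $P$
traverses them, and let $v_0=\mz$. Let $\sigma_i$ be the part of $P$ from $v_{i-1}$ to
$u_i$. The $\sigma_i$ are edge-disjoint open paths of short edges, and
\[
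L(P)\geq\sum_{i=1}^kL(\sigma_i),\qquad W_m(P)\geq\sum_{i=1}^k\frac{|u_i-v_{i-1}|}{m}.
\]
It follows that
\begin{equation}\label{eq:union}
e^{Z_m}\leq1+\sum_{k\geq1}e^k\sum_{(u,v)}H(u,v)
\prod_{i=1}^ke^{-\eta|u_i-v_{i-1}|/m}\,\ind\{\{u_i,v_i\}\text{ is open}\}.
\end{equation}
Here the inner sum runs over the sequences of $k$ distinct long edges, each with an
orientation. The factor $H(u,v)$ is the largest value of
$\prod_ie^{-\lambda_mL(\sigma_i)}$ over edge-disjoint open paths $\sigma_i$ of short
edges from $v_{i-1}$ to $u_i$, and it is $0$ if no such paths exist.

Let $\tau_1,\dots,\tau_k$ be exponential random variables of rate $\lambda_m$,
independent of each other and of the configuration. For fixed paths $\sigma_i$, the
product $\prod_ie^{-\lambda_mL(\sigma_i)}$ is the probability that
$L(\sigma_i)\leq\tau_i$ for all $i$. So $H(u,v)$ is at most the conditional probability,
given the configuration, that the increasing events $\{D_m(v_{i-1},u_i)\leq\tau_i\}$ have
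disjoint witnesses. Applying the BK inequality for fixed $\tau_1,\dots,\tau_k$ and then
averaging gives
\[
\E_\alpha[H(u,v)]\leq\prod_{i=1}^k\E_\alpha\big[e^{-\lambda_mD_m(v_{i-1},u_i)}\big].
\]
The $k$ long edges in \eqref{eq:union} are independent of each other and of $H(u,v)$. We
take expectations, drop the requirement that the edges be distinct, and sum over
$v_k,u_k,\dots,v_1,u_1$ in this order. Each $v_i$ contributes at most
$\kappa\alpha m^{-d}$ by \eqref{eq:long}, and each $u_i$ contributes
$m^d\varphi_m(\alpha)$. By \eqref{eq:criterion},
\[
1+\E_\alpha[Z_m]\leq\E_\alpha\big[e^{Z_m}\big]
\leq\sum_{k\geq0}\big(e\,\kappa\alpha\,\varphi_m(\alpha)\big)^k\leq2,
\]
which proves the claim.

\medskip\noindent\textbf{Part (C): summing over the scales.}
Fix $P$ and omit it from the notation. Comparing edge by edge shows that
$W_{2m}\leq(W_m+N_m)/2$. The definition of $Z_m$ then gives
\[
W_{2m}\leq\rho W_m+Am^{-s}L+Z_m .
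\]
If $\ell=2^km_0$ with $k\geq0$, we iterate this inequality, starting from
$W_{m_0}\leq L$. Since $2^s\rho<1$, we find
\[
W_\ell\leq\rho^kL+\sum_{i=1}^k\rho^{i-1}\big(A2^{is}\ell^{-s}L+Z_{\ell/2^i}\big)
\leq\Big(m_0^s+\frac{2^sA}{1-2^s\rho}\Big)\ell^{-s}L
+\sum_{i=1}^k\rho^{i-1}Z_{\ell/2^i}.
\]
By Part (B), the last sum has expectation at most $1/(1-\rho)$ under $\p_\alpha$. If
$\ell<m_0$, we simply use $W_\ell\leq L\leq m_0^s\ell^{-s}L$. In both cases the
proposition follows from \eqref{eq:blocksW}.
\end{proof}

\section{The distance exponent for small $\beta$ and $d=1$}

The lower bound comes from the usual cut point argument \cite{CGS,DS}. The upper bound
comes from expanding $\Lambda(n,\beta)$ to first order in $\beta$, as in \cite{Bbeh}.

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $1\leq w\leq n-2$. The probability that no open edge $\{u,v\}$ satisfies
$0\leq u<w<v$ is
\[
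\exp\Big(-\beta\int_0^w\int_{w+1}^\infty\frac{\md y\,\md x}{(y-x)^2}\Big)
=(w+1)^{-\beta}\geq n^{-\beta}.
\]
On this event every open path from $0$ to $n-1$ in $V_0^n$ visits $w$. Hence
$\Lambda(n,\beta)\geq(n-2)n^{-\beta}$, and Lemma \ref{lem:inf} gives
$\theta(\beta)\geq1-\beta$.

Now fix $n\geq3$ and let $\beta\searrow0$. The expected distance between $0$ and $n-1$ in
$V_0^n$ tends to $n-1$, while all other pairs are at distance at most $n-2$. So this pair
attains the maximum in $\Lambda(n,\beta)$ for small $\beta$. A given edge of length
$k\geq2$ is the only open edge of length at least $2$ in $V_0^n$ with probability
$\beta J(0,k)+O_n(\beta^2)$, and in that case it saves $k-1$ steps. Two or more such
edges are open with probability $O_n(\beta^2)$. Jensen's inequality gives
$J(0,k)\geq k^{-2}$, so
\[
\Lambda(n,\beta)\leq n-\beta\sum_{k=2}^{n-1}\frac{(n-k)(k-1)}{k^2}+O_n(\beta^2)
\leq n-\beta n(\log n-3)+O_n(\beta^2).
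\]
By Lemma \ref{lem:inf},
$\limsup_{\beta\searrow0}(\theta(\beta)-1)/\beta\leq-1+3/\log n$. Letting $n\to\infty$
finishes the proof.
\end{proof}

\section{Strict monotonicity of the distance exponent}

Split an $\ell$-block into $K^d$ sub-blocks. With a probability that does not depend on
$\ell$, extra edges join every pair of sub-blocks. A geodesic can then cross the block
at the cost of two sub-block diameters. We will see that for large $K$ these costs add
up to a small fraction of the expected length of the geodesic. Two lemmas are needed:
the sub-block diameters are small, and they are not larger on average in the blocks that
the geodesic visits.

\subsection{The geometry inside blocks}

For a block $B$ let $X(B)=1+\dia(B)$, and let $X_n=X(V_\mz^n)$. We write $\|\cdot\|_p$ for
the $L^p(\p_\beta)$ norm.

\begin{lemma}\label{lem:moments}
Let $\beta\geq0$, $\theta=\theta(\beta)$, and let $p>d/\theta$ be an integer. Then there
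is $C<\infty$ such that $\|X_n\|_p\leq Cn^\theta$ for all dyadic $n$.
\end{lemma}

\begin{proof}
Choose a dyadic $R\geq p$ with $pR^{d/p}\leq R^\theta/2$. The values of $X$ on the $R^d$
$n$-blocks in $V_\mz^{Rn}$ are independent copies of $X_n$. Let $Y_1\geq Y_2\geq\cdots$ be
these values in decreasing order. Any two points of $V_\mz^{Rn}$ are connected through a
chain of at most $R$ distinct $n$-blocks in $V_\mz^{Rn}$, in which consecutive blocks are
joined by an edge of length $1$. Hence
\[
X_{Rn}\leq Y_1+\dots+Y_R\leq pY_1+RY_p .
\]
Clearly $\E_\beta[Y_1^p]\leq R^d\,\E_\beta[X_n^p]$. Moreover $Y_p^p\leq Y_1\cdots Y_p$,
which is at most the sum of $X(B_1)\cdots X(B_p)$ over all choices of $p$ distinct
$n$-blocks. By independence, $\E_\beta[Y_p^p]\leq(R^d\,\E_\beta[X_n])^p$. Using
\eqref{eq:mean}, we conclude that
\[
\frac{\|X_{Rn}\|_p}{(Rn)^\theta}
\leq\frac{pR^{d/p}\|X_n\|_p+R^{d+1}\E_\beta[X_n]}{(Rn)^\theta}
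\leq\frac12\cdot\frac{\|X_n\|_p}{n^\theta}+C .
\]
Iterating from the finitely many dyadic $n<R$ proves the lemma.
\end{proof}

Fix once and for all an enumeration of the finite paths in $\Z^d$, open or not. By
\emph{the geodesic} from $\mz$ to $z$ we mean the first among the shortest open paths
from $\mz$ to $z$.

\begin{lemma}\label{lem:harris}
Let the edges be independent, with all edges of length $1$ open, and let $P$ be the
geodesic from $\mz$ to $z$. Let $B$ be a block, and let $M$ be a decreasing function of
the edges inside $B$. Then
\[
\E\big[M\,\ind\{P\text{ visits }B\}\big]\leq\E[M]\;\p(P\text{ visits }B).
\]
\end{lemma}

\begin{proof}
Open one more edge inside $B$. Either the geodesic stays the same, or the new geodesic
uses this edge and thus visits $B$. So once all other edges are fixed, the event
$\{P\text{ visits }B\}$ is increasing in the edges inside $B$. Apply the Harris
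inequality to these edges, and then average over the others.
\end{proof}

\subsection{The proof of Theorem \ref{thm:strict}}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Suppose that $\beta_1<\beta_2$ and $\theta(\beta_1)=\theta(\beta_2)=\theta$. As
$\beta_2>0$, we have $\theta\in(0,1)$. Fix an integer $p>d/\theta$. The dyadic number
$K\geq2$ will be chosen below. The constants $c,C$ in this proof depend only on
$d,\beta_1,\beta_2$ and $p$.

Let $\omega$ and $\xi$ be independent sets of open edges with laws $\p_{\beta_1}$ and
$\p_{\beta_2-\beta_1}$. For $j\geq0$ define
\[
\omega_j=\omega\cup\{e\in\xi:e\text{ lies inside a }K^j\text{-block}\}.
\]
Each $\omega_j$ has independent edges and lies between $\omega$ and $\omega\cup\xi$, and
the latter has law $\p_{\beta_2}$. Let $n=K^r$, and let $F_j$ be the expected distance
from $\mz$ to $ne_1$ in $\omega_j$. By \eqref{eq:mean} for $\beta_1$ and $\beta_2$,
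\begin{equation}\label{eq:sandwich}
cn^\theta\leq F_j\leq Cn^\theta\qquad\text{for all }j\geq0 .
\end{equation}
We will find $K$ and $q>0$, not depending on $r$, such that
\begin{equation}\label{eq:gain}
F_j\leq(1-q/2)F_{j-1}\qquad\text{for }1\leq j\leq r .
\end{equation}
For large $r$ this contradicts \eqref{eq:sandwich}. Fix $1\leq j\leq r$, put $\ell=K^j$,
and let $P$ be the geodesic from $\mz$ to $ne_1$ in $\omega_{j-1}$.

\medskip\noindent\textbf{Part (A): the cost of the shortcuts.}
The path $P$ is self-avoiding and open in $\omega\cup\xi$. Proposition \ref{prop:count}
with $\alpha=\beta=\beta_2$ and $s=\theta$ gives
\[
\E[\#\cB_\ell(P)]\leq C\ell^{-\theta}F_{j-1}+C\leq C\ell^{-\theta}F_{j-1},
\]
where the second step uses $\ell\leq n$ and \eqref{eq:sandwich}. For an $\ell$-block $B$,
the \emph{sub-blocks} of $B$ are the $K^d$ $(\ell/K)$-blocks that it contains. Let $M(B)$
be the largest value of $X$ on a sub-block of $B$, computed in $\omega_{j-1}$. This is a
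decreasing function of the edges inside $B$. Since $\omega_{j-1}\supseteq\omega$, Lemma
\ref{lem:moments} for $\beta_1$ gives
\[
\E[M(B)]\leq\big(K^d\,\E_{\beta_1}[X_{\ell/K}^p]\big)^{1/p}
\leq CK^{d/p-\theta}\ell^\theta .
\]
Summing the inequality of Lemma \ref{lem:harris} over all $\ell$-blocks, we obtain
\begin{equation}\label{eq:cost}
\E\Big[\sum_{B\in\cB_\ell(P)}M(B)\Big]\leq CK^{d/p-\theta}F_{j-1}\leq\frac14F_{j-1}.
\end{equation}
The last inequality is our choice of $K$, which is possible because $d/p<\theta$.

\medskip\noindent\textbf{Part (B): taking the shortcuts.}
Call an $\ell$-block \emph{linked} if any two of its sub-blocks are joined by an edge of
$\xi$. This event concerns only edges of $\xi$ between distinct $K^{j-1}$-blocks, so it is
independent of $\omega_{j-1}$. By self-similarity, its probability is
\[
q=\p_{\beta_2-\beta_1}\big(\text{all edges inside }V_\mz^K\text{ are open}\big)>0 .
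\]
Any two points of a linked block $B$ are at distance at most $2M(B)-1$ in $\omega_j$.

We decompose $P$ according to last exits. Let $x_1=\mz$. Given $x_i$, let $B_i$ be the
$\ell$-block containing $x_i$, let $y_i$ be the last vertex of $P$ in $B_i$, and let
$x_{i+1}$ be the vertex that follows $y_i$ on $P$. Stop when $y_i=ne_1$. The blocks $B_i$
are distinct elements of $\cB_\ell(P)$. If $T_i$ is the number of vertices of $P$ from
$x_i$ to $y_i$, both included, then $\sum_iT_i=L(P)+1$.

Whenever $B_i$ is linked, we replace the part of $P$ from $x_i$ to $y_i$ by an
$\omega_j$-open path with at most $2M(B_i)$ vertices. The distance from $\mz$ to $ne_1$ in
$\omega_j$ is therefore at most
\[
L(P)-\sum_i\ind\{B_i\text{ is linked}\}\big(T_i-2M(B_i)\big).
\]
Apart from the indicators, everything here is determined by $\omega_{j-1}$. Taking
expectations and using \eqref{eq:cost}, we get
\[
F_j\leq F_{j-1}-q\Big(F_{j-1}-2\,\E\Big[\sum_iM(B_i)\Big]\Big)\leq(1-q/2)F_{j-1}.
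\]
This is \eqref{eq:gain}. So $\theta(\beta_1)\neq\theta(\beta_2)$, and the theorem follows
because $\theta$ is non-increasing.
\end{proof}

\section{Continuity of the distance exponent}

Lemma \ref{lem:inf} bounds $\theta$ from above by quantities that involve a single
scale. Proposition \ref{prop:count} supplies the corresponding bound from below.

\begin{proof}[Proof of Theorem \ref{thm:cont}]
For fixed $n$, the function $\Lambda(n,\cdot)$ is continuous, as it involves finitely many
edges. By Lemma \ref{lem:inf}, $\theta$ is an infimum of continuous functions, hence upper
semicontinuous. Being non-increasing, it is continuous from the left.

For continuity from the right, fix $\beta\geq0$ and $s\in(0,\theta(\beta))$. Let
$\ell\geq2$ be dyadic, and take $C$ and $\beta_\ell$ from Proposition \ref{prop:count}.
Put $f(n)=\E_{\beta_\ell}[D(\mz,ne_1)]$, and let $P$ be the geodesic from $\mz$ to
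$\ell ne_1$. After contracting the $\ell$-blocks, $\cB_\ell(P)$ is a connected set that
contains $V_\mz^\ell$ and $V_{ne_1}^\ell$. By self-similarity and Proposition
\ref{prop:count},
\[
f(n)\leq\E_{\beta_\ell}[\#\cB_\ell(P)]\leq C\ell^{-s}f(\ell n)+C .
\]
Since $f(n)\to\infty$, we have $f(\ell n)\geq\frac{\ell^s}{2C}f(n)$ for all large $n$.
Iterating this and comparing with \eqref{eq:mean} for $\beta_\ell$ gives
\[
\lim_{\alpha\searrow\beta}\theta(\alpha)\geq\theta(\beta_\ell)
\geq s-\frac{\log(2C)}{\log\ell}.
\]
The constant $C$ does not depend on $\ell$. Letting $\ell\to\infty$ and then
$s\nearrow\theta(\beta)$, we find that
$\lim_{\alpha\searrow\beta}\theta(\alpha)\geq\theta(\beta)$. The reverse inequality holds
because $\theta$ is non-increasing.
\end{proof}

\end{document}
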